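\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wmin}[1]{\mathcal{W}^{\mathrm{min}}_{#1}}
\newcommand{\Wmax}[1]{\mathcal{W}^{\mathrm{max}}_{#1}}
\DeclareMathOperator{\tr}{tr}

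\begin{document}

\title{Uncomputable Scales of Matrix Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dilation scale $\theta(K)$ of a convex body $K$ compares the largest and smallest matrix convex sets with first level $K$. We construct a single polytope with integer vertices whose dilation scale is not a computable real number. Likewise, there is a fixed polytope $L \subseteq \bR^d$ for which no algorithm decides, given a rational number $C$, whether every $d$-tuple of self-adjoint contractions has a commuting self-adjoint dilation with joint spectrum in $C \cdot L$. Passer's containment problem for products of minimal matrix convex sets is therefore unsolvable, even when all of the factors are intervals. The proof combines the infinitely many games supplied by $\mathrm{MIP}^* = \mathrm{RE}$ into one finite system of linear inequalities, whose scale we evaluate exactly.
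\end{abstract}

\maketitle

\section{Introduction}

A typical dilation theorem states that operators which satisfy certain linear inequalities are compressions of commuting normal operators which satisfy weaker ones. The loss is measured by comparing two matrix convex sets. We work with tuples of self-adjoint matrices throughout.

\begin{definition}
Let $K \subseteq \bR^d$ be compact and convex. A tuple $X = (X_1, \ldots, X_d)$ belongs to $\Wmax{}(K)$ if it satisfies every affine inequality that holds on $K$. It belongs to $\Wmin{}(K)$ if it is a compression of a commuting self-adjoint tuple with joint spectrum in $K$. A subscript $n$ restricts either set to $n \times n$ matrices.
\end{definition}

Every matrix convex set with first level $K$ lies between these two sets \cite[\S 4]{DDSS}. The following constants from \cite{PSS} thus record how much the first level determines.

\begin{definition}
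The \textit{dilation scale} of a pair of compact convex sets $K, L \subseteq \bR^d$ is
\[
\theta(K,L) := \inf \{ C > 0 : \Wmax{}(K) \subseteq C \cdot \Wmin{}(L) \},
\]
and we write $\theta(K) := \theta(K,K)$.
\end{definition}

Suppose $0$ is an interior point of $L$, and let $L^\circ$ be the polar body. The matricial polar of $\Wmin{}(L)$ is $\Wmax{}(L^\circ)$, so the bipolar theorem (see \cite{EW} and \cite[\S\S 3--4]{DDSS}) gives
\begin{equation}\label{eq:duality}
\theta(K,L) = \sup \Big\{ \lambda_{\max}\Big( \sum_{j=1}^d B_j \otimes Y_j \Big) : B \in \Wmax{}(L^\circ), \ Y \in \Wmax{}(K) \Big\}.
\end{equation}
In this case the infimum defining $\theta(K,L)$ is attained whenever it is positive. The containment at that scale also yields dilations of operator tuples on infinite-dimensional spaces \cite[Proposition 2.3]{PSS}.

Much of the subject is devoted to finding these numbers, which also measure the error in semidefinite relaxations of containment problems \cite{HKMS, FNT}. Passer, Shalit, and Solel \cite{PSS} proved that $\Wmax{}(K) = \Wmin{}(K)$ only for simplices, and that $\theta([-1,1]^d) = \sqrt{d}$. Passer \cite{Passer} treated products of simplices with a vertex at the origin, obtained the bound $\sqrt{2d}$ for normal dilations of $d$ contractions, and posed the following general problem.

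\begin{problem}[{\cite[\S 2]{Passer}}]\label{prob:passer}
Determine for which compact convex sets $K_i$ and $L$ one has $\prod_i \Wmin{}(K_i) \subseteq \Wmin{}(L)$.
\end{problem}

Later work has produced sharper bounds for particular scales \cite{GSS, Thompson, pairs}, an interpretation through steering inequalities \cite{BN}, and numerical hierarchies \cite{BEKMN}. Since the containment $\Wmax{n}(K) \subseteq \Wmin{n}(L)$ is decidable for rational polytopes at any fixed level $n$, one can always approximate their dilation scale from below. One might then hope to compute each scale, if only by a method adapted to the polytope at hand. We show that this is impossible. Recall that a real number is \textit{computable} if some algorithm approximates it to any requested accuracy.

\begin{theorem}\label{thm:main}
There exist $d \in \bN$ and polytopes $L \subseteq \bR^d$ and $M \subseteq \bR^{d+1}$, with integer vertices and with $0$ in their interiors, such that neither
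\[
\theta([-1,1]^d, L) \qquad \text{nor} \qquad \theta(M)
\]
is a computable real number. More precisely, given any recursively enumerable set $\cE \subseteq \bN$ which is not decidable, the polytopes may be chosen so that both numbers are Turing equivalent to $\cE$.
\end{theorem}

As $\Wmax{}([-1,1]^d) = \prod_{j=1}^d \Wmin{}([-1,1])$, Problem \ref{prob:passer} is unsolvable even if the $K_i$ are intervals and $L$ ranges over the rational multiples of one polytope. Asymmetry is essential here, because the scale of a pair of centrally symmetric rational polytopes is algebraic (Proposition \ref{prop:symmetric}).

Our principal outside tool is the theorem $\mathrm{MIP}^* = \mathrm{RE}$ of Ji, Natarajan, Vidick, Wright, and Yuen \cite{JNVWY}. It provides a sequence of games of unbounded size whose values cannot be approximated by one common algorithm. By itself, such a statement leaves open that each individual value is computable, or even rational. The closest result of fixed size that we know is due to Fu, Miller, and Slofstra \cite{FMS}, who show that exact membership of a variable point in a fixed set of quantum correlations is undecidable. That result does not produce an uncomputable number either. To obtain one, we must place infinitely many games inside a single finite system, and then show that nothing whatsoever is gained by violating its relations slightly.

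Several of our devices have precedents. A geometric state that is certified by two overlapping families of swaps appears in work of Coladangelo and Stark \cite{CS}. Scalars are written as sums of five projections in \cite{KRS}, a fact applied to quantum correlations in \cite{DPP}. Simulating a machine in order to prescribe the value of a numerical invariant is familiar from entropy \cite{HM} and $\ell^2$-Betti numbers \cite{Grabowski}.

In section \ref{sec:tests}, we attach an energy $\eps$ to tuples in a maximal matrix convex set. Proposition \ref{prop:relations} shows that linear inequalities can force algebraic relations with an error of order $\eps$, as opposed to $\sqrt{\eps}$. This is what permits an exact evaluation later. In section \ref{sec:shifts}, we use these relations to build three shifts, which let finitely many operators carry arrays of projections indexed by $\bN^3$. In section \ref{sec:games}, counter machines distribute the games over such an array and sum their outcomes, so that $\cE$ is written in the digits of the optimal value (Theorem \ref{thm:value}). Finally, in section \ref{sec:scales}, we convert that value into a dilation scale and prove Theorem \ref{thm:main}.

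\section{Tests and Negligible Polynomials}\label{sec:tests}

\begin{definition}
A \textit{system} consists of finitely many real variables, a rational polytope $P$ in the space of these variables (possibly with empty interior), and a finite list of \textit{tests}. A test is a pair $(T_j, S_j)$ of rational affine functions such that $|S_j| \leq T_j$ on $P$.

A \textit{strategy} consists of a tuple $A \in \Wmax{}(P)$ acting on a space $H$, self-adjoint contractions $Y_j$ on a finite-dimensional space $H'$, and a unit vector $\psi \in H \otimes H'$. Its \textit{energy} is
\[
\eps := \sum_j \big\langle (T_j(A) \otimes I - S_j(A) \otimes Y_j) \psi, \psi \big\rangle.
\]
\end{definition}

We regard operators on $H$ and on $H'$ as acting on $H \otimes H'$. For a noncommutative polynomial $f$ in the variables, we abbreviate $f(A)$ to $f$, and we set $\varphi(f) := \langle f\psi, \psi \rangle$. Implied constants may depend on the system and on the polynomials under discussion, but never on the strategy. For vectors, $\xi \approx \xi'$ means that $\|\xi - \xi'\| = O(\sqrt{\eps})$.

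\begin{lemma}\label{lem:test}
Each test $(T,S)$, with corresponding contraction $Y$, makes a nonnegative contribution to the energy, and $S\psi \approx YT\psi$. If $T > 0$ on $P$, then $\varphi(T - ST^{-1}S) \leq 4\eps$.
\end{lemma}

\begin{proof}
We have $T - SY = (T-S)\frac{1+Y}{2} + (T+S)\frac{1-Y}{2} \geq 0$. Let $\psi_\pm = \frac{1 \pm Y}{2}\psi$. A positive contraction dominates its square, so
\[
\langle (T-S)\psi_+, \psi_+ \rangle + \langle (T+S)\psi_-, \psi_- \rangle \leq \eps.
\]
The operators $T \pm S$ are positive and uniformly bounded, and hence $S\psi - YT\psi = (T+S)\psi_- - (T-S)\psi_+ \approx 0$. If $T > 0$, then $W = T^{-1/2}ST^{-1/2}$ is a self-adjoint contraction, so $0 \leq 1 - W^2 \leq 2(1 \mp W)$. Thus $D = T - ST^{-1}S$ has $0 \leq D \leq 2(T \mp S)$, and $\varphi(D) \leq 2\langle D\psi_+, \psi_+\rangle + 2\langle D\psi_-, \psi_-\rangle \leq 4\eps$.
\end{proof}

An affine function $p$ is a \textit{declared projection} if $0 \leq p \leq 1$ on $P$ and $(1, 2p-1)$ is a test. In this case, let $\widetilde{p} := \frac{1+Y}{2}$, which is a positive contraction on $H'$. Lemma \ref{lem:test} gives
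\begin{equation}\label{eq:declared}
p\psi \approx \widetilde{p}\psi \qquad \text{and} \qquad \varphi(p - p^2) \leq \eps.
\end{equation}
From now on, every variable will be either a declared projection, or the second entry of a test whose first entry is an affine combination of declared projections. By Lemma \ref{lem:test} and (\ref{eq:declared}), there is then an integer $\omega \geq 1$ with the following property. In any strategy, each variable $x$ has a counterpart $\widehat{x}$ on $H'$ with $\|x\|, \|\widehat{x}\| \leq \omega$ and $\|x\psi - \widehat{x}\psi\| \leq \omega\sqrt{\eps}$.

Let $\cF$ be the free complex $*$-algebra on the (self-adjoint) variables. Give it the weighted $\ell^1$ norm $\|\cdot\|_\cF$ in which a word of length $l$ has weight $(2\omega)^l$. Replacing the letters of a word by their counterparts one at a time, starting from the right, we obtain for each $g \in \cF$ an operator $\widehat{g}$ on $H'$ such that
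\begin{equation}\label{eq:transfer}
\|g(A)\| \leq \|g\|_\cF, \qquad \|\widehat{g}\| \leq \|g\|_\cF, \qquad \|g\psi - \widehat{g}\psi\| \leq \|g\|_\cF \sqrt{\eps}.
\end{equation}

\begin{definition}
For $f \in \cF$, let $\nu(f) \in [0,\infty]$ be the infimum of the constants $C$ such that
\[
|\varphi(gfh)| \leq C \|g\|_\cF \|h\|_\cF \, \eps
\]
for all $g, h \in \cF$ and all strategies. We call $f$ \textit{negligible} if $\nu(f) < \infty$.
\end{definition}

The negligible polynomials form a two-sided $*$-ideal $J$, on which $\nu$ is a seminorm. For $f \in J$, the definition gives
\begin{equation}\label{eq:nu}
\nu(gfh) \leq \|g\|_\cF \, \nu(f) \, \|h\|_\cF, \qquad |\varphi(f)| \leq \nu(f)\eps, \qquad \|f\psi\|^2 \leq \|f\|_\cF \, \nu(f) \eps.
\end{equation}
Let $\cA := \cF/J$. Call $f = f^* \in \cF$ \textit{positive} if $f(A) \geq 0$ for all $A \in \Wmax{}(P)$, and write $a \preceq b$ in $\cA$ if $b - a$ has a positive representative. This relation is preserved by sums and by conjugations $a \mapsto g^*ag$.

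\begin{lemma}\label{lem:order}
Suppose that $f = f^* \in \cF$ satisfies $0 \preceq f$ in $\cA$, and that $\varphi(f) \leq C\eps$ for all strategies. Then $f \in J$. In particular, $a \preceq b \preceq a$ implies that $a = b$ in $\cA$.
\end{lemma}

\begin{proof}
After changing the representative and the constant, we may assume $f$ is positive. By (\ref{eq:transfer}),
\[
\|f^{1/2}h\psi\| \leq \|\widehat{h}\| \, \|f^{1/2}\psi\| + \|f^{1/2}\| \, \|h\psi - \widehat{h}\psi\| \leq \big(C^{1/2} + \|f\|_\cF^{1/2}\big) \|h\|_\cF \sqrt{\eps}.
\]
Now apply the Cauchy--Schwarz inequality to $\varphi(gfh) = \langle f^{1/2}h\psi, f^{1/2}g^*\psi\rangle$. The last claim follows because $f \preceq 0$ implies $\varphi(f) \leq O(\eps)$.
\end{proof}

We will repeatedly use the following fact, valid in any complex algebra:
\begin{equation}\label{eq:orth}
p, \ q, \text{ and } p+q \text{ are idempotents} \quad \implies \quad pq = qp = 0.
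\end{equation}
Indeed, $pq + qp = 0$, and multiplying by $p$ on either side shows that $pq = -pqp = qp$.

For affine functions $p$ and $q$, set $T_\lambda(p,q) := 1 + (\lambda - 1)p + (\lambda^{-1} - 1)q$. If $p$ and $q$ are orthogonal idempotents in $\cA$, then $T_\lambda T_\mu = T_{\lambda\mu}$ in $\cA$. We say that a variable $S$ \textit{exchanges} $p$ and $q$ if
\begin{equation}\label{eq:exchange}
|S| \leq T_\lambda(p,q) \text{ on } P \qquad \text{for } \lambda \in \{ \tfrac14, \tfrac12, 1, 2 \}.
\end{equation}
A self-adjoint unitary $S$ which interchanges two mutually orthogonal projections satisfies $\pm S \leq T_\lambda$ for every $\lambda > 0$, since then $T_\lambda^{-1/2} S T_\lambda^{-1/2} = S$. The next result provides a converse.

\begin{proposition}\label{prop:relations}
The following hold in $\cA$.
\begin{enumerate}
\item Every declared projection is idempotent.
\item If $|S| \leq T$ on $P$ and $T$ is invertible in $\cA$, then $ST^{-1}S \preceq T$. Equality holds if, in addition, $(T,S)$ is a test and $T > 0$ on $P$.
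\item Let $p$ and $q$ be declared projections with $pq = 0$ in $\cA$, and suppose that $S$ exchanges them. If $(T_{1/2}(p,q), S)$ is a test, then $S^2 = 1$. Whenever $S^2 = 1$, we have $Sp = qS$.
\item If $S^2 = S'^2 = 1$ and $|3S \pm 4S'| \leq 5$ on $P$, then $SS' = -S'S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) follows from (\ref{eq:declared}) and Lemma \ref{lem:order}.

For (2), let $G = G^* \in \cF$ represent the inverse of $T$. In $\cA$, both $(T+S)G(T-S)$ and $(T-S)G(T+S)$ equal $T - SGS$. Therefore
\[
2(T - SGS) = (T+S)G(T-S)G(T+S) + (T-S)G(T+S)G(T-S) \succeq 0.
\]
Now suppose $(T,S)$ is a test and $T \geq 1/k > 0$ on $P$. For the matrices of any strategy,
\[
T^{-1} = 2G - GTG + (1-GT)T^{-1}(1-TG) \leq G' := 2G - GTG + k(1-GT)(1-TG).
\]
The polynomial $G'$ equals $G$ in $\cA$, and $\varphi(T - SG'S) \leq 4\eps$ by Lemma \ref{lem:test}. Lemma \ref{lem:order} gives equality.

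For (3), let $T = T_{1/2}(p,q)$, which is at least $\frac12$ on $P$. If $(T,S)$ is a test, then (2) gives
\[
ST^{-1}S = T, \qquad S^2 \preceq 1, \qquad ST^{-2}S \preceq T^2.
\]
By the first relation, $S$ has inverse $T^{-1}ST^{-1}$. Conjugating the third relation by $T^{-1}$ shows that $S^{-2} \preceq 1$, and conjugating by $S$ then shows that $1 \preceq S^2$. Hence $S^2 = 1$.

Next, assume only (\ref{eq:exchange}) and $S^2 = 1$. From (2) we have $ST^{-1}S \preceq T$ and $STS \preceq T^{-1}$. Conjugating the former by $S$ gives $T^{-1} \preceq STS$, so $STS = T^{-1}$. Applying a polynomial which takes the values $1, 0, 0$ at $\frac12, 1, 2$ yields $SpS = q$.

Finally, (4) follows from Lemma \ref{lem:order} and $0 \preceq 25 - (3S \pm 4S')^2 = \mp 12(SS' + S'S)$.
\end{proof}

\section{Shifts and Lattice Problems}\label{sec:shifts}

Let $\bN = \{0, 1, 2, \ldots\}$. We denote the standard basis of $\bN^3$ by $\delta_1, \delta_2, \delta_3$, and we write $|\mm| = m_1 + m_2 + m_3$.

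\begin{definition}
A \textit{lattice problem} consists of a finite nonempty set of symbols $X$, called \textit{fields}, and finitely many \textit{rules} of the form
\begin{equation}\label{eq:rule}
a + \sum_X a_X X(\mm) + \sum_{X,i} a_{X,i} X(\mm + \delta_i) \geq 0.
\end{equation}
The coefficients are rational, and each rule is imposed at all $\mm \in \bN^3$ for which a specified (possibly empty) set of coordinates vanishes. An equation counts as two rules. A \textit{solution} is a choice of projections $X(\mm)$, all on one nonzero finite-dimensional Hilbert space, which obeys the rules.
\end{definition}

We now associate a system to a lattice problem. Each natural number is zero, odd, or even and positive. Recording this in each coordinate divides $\bN^3$ into $27$ \textit{types}. For $\alpha \in \{0,1\}$, let $E_{i,\alpha}$ be the set of types of points $\mm$ with $m_i \equiv \alpha \pmod 2$, and let $F_{i,\alpha}$ be the set of types of the corresponding points $\mm + \delta_i$.

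For each field $X$, introduce three further symbols $X^{(1)}, X^{(2)}, X^{(3)}$, which will represent its translates. The variables of the system are
\begin{itemize}
\item $c_\tau$, for each type $\tau$,
\item $x_\tau$, for each type $\tau$ and each symbol $x$ of the form $X$ or $X^{(i)}$, and
\item $S_{i,\alpha}$, for $i \in \{1,2,3\}$ and $\alpha \in \{0,1\}$.
\end{itemize}
For a set $E$ of types, let $c_E = \sum_{\tau \in E} c_\tau$ and $x_E = \sum_{\tau \in E} x_\tau$. We write $x$ for the sum of all the $x_\tau$. Let $p_{i,\alpha} = c_{E_{i,\alpha}}$ and $q_{i,\alpha} = c_{F_{i,\alpha}}$. Finally, let $e_i$ and $e$ be the functions $c_E$ for the conditions $m_i = 0$ and $\mm = 0$, respectively. The polytope and the tests are defined by the following requirements.
\begin{enumerate}
\item[(S1)] We have $\sum_\tau c_\tau = 1$. For each symbol $x$, every sum of distinct members of the family $\{x_\tau, \, c_\tau - x_\tau\}_\tau$ is a declared projection.
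\item[(S2)] For each field $X$, the variable $S_{i,\alpha}$ exchanges $X^{(i)}_{E_{i,\alpha}}$ and $X_{F_{i,\alpha}}$. It also exchanges $c_{G \cap E_{i,\alpha}}$ and $c_{G \cap F_{i,\alpha}}$ for each set of types $G$ which places no restriction on the $i$th coordinate. The pair $(T_{1/2}(p_{i,\alpha}, q_{i,\alpha}), S_{i,\alpha})$ is a test.
\item[(S3)] If $i < j$, then $|3S_{i,\alpha} \pm 4S_{j,\alpha'}| \leq 5$.
\item[(S4)] If the rule (\ref{eq:rule}) is imposed on the set of types $E$, then
\[
a c_E + \sum_X a_X X_E + \sum_{X,i} a_{X,i} X^{(i)}_E \geq 0.
\]
\item[(S5)] The pairs $(1,1)$ and $(e_i, e_i)$, $1 \leq i \leq 3$, are tests.
\end{enumerate}
On $P$ we have $T_{1/2}(p_{i,0}, q_{i,0}) + T_{1/2}(p_{i,1}, q_{i,1}) = \frac52 - e_i$. Because of (S5), it follows that
\begin{equation}\label{eq:kappa}
\sum_j T_j \text{ is equal on } P \text{ to a positive rational constant } \kappa.
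\end{equation}
If fields or rules are added to a lattice problem, then each strategy for the new system restricts to a strategy for the old one, with no increase in energy.

\begin{proposition}\label{prop:honest}
Let $Z$ be a constant plus a real linear combination of fields. Suppose the lattice problem has a solution with $Z(\mm) = \zeta I$ for every $\mm$. Then there are strategies of arbitrarily small energy with $\varphi(Z) = \zeta$.
\end{proposition}

\begin{proof}
Let the solution act on $H_0$, and consider first the space $H = \ell^2(\bN^3) \otimes \bC^2 \otimes H_0$. Let $c_\tau$ be the projection onto the sites of type $\tau$. Let $X$ and $X^{(i)}$ act at the site $\mm$ as $X(\mm)$ and $X(\mm + \delta_i)$, and set $x_\tau = xc_\tau$. Define $S_{i,\alpha} = \pi_{i,\alpha} \otimes \sigma_i \otimes I$, where the $\sigma_i$ are the Pauli matrices. Here $\pi_{i,\alpha}$ interchanges $\mm$ and $\mm + \delta_i$ whenever $m_i \equiv \alpha \pmod 2$, and fixes all remaining sites. These operators satisfy all the inequalities in (S1)--(S4).

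Let $\Delta$ be the operator which acts as $2^{-|\mm|}$ at the site $\mm$, rescaled so that $\tr(\Delta^2) = 1$. It defines a unit vector $\psi \in H \otimes \overline{H}$ with $\langle (B \otimes \overline{B'})\psi, \psi\rangle = \tr(\Delta B \Delta B')$ for self-adjoint $B$ and $B'$. Take $Y = I$ for the tests in (S5), and $Y = \overline{S}$ for every other test $(T,S)$. The tests in (S5) have zero energy, and so do those of the declared projections, which commute with $\Delta$.

For a test in (S2), consider two interchanged sites, where $\Delta$ has values $t$ and $t/2$. Apart from a common multiplicity, they contribute $\frac12 t^2 + 2(t/2)^2 = t^2$ to $\tr(\Delta^2 T)$, and $2t(t/2) = t^2$ to $\tr(\Delta S \Delta S)$. A fixed site also contributes equally to both traces. The total energy is therefore zero.

Finally, compress all of the operators to the sites with $|\mm| \leq N$, and truncate and normalize $\psi$. Compression preserves affine inequalities, so this is a strategy with $Z(A) = \zeta I$. Its energy tends to zero as $N \to \infty$.
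\end{proof}

Conversely, the lattice can be recovered from an arbitrary strategy. Define polynomials
\[
V_{i,\alpha} := q_{i,\alpha} S_{i,\alpha} p_{i,\alpha}, \qquad U_i := V_{i,0} + V_{i,1}.
\]
For a set of types $E$, let $E^i$ be the set of types of those $\mm$ for which $\mm + \delta_i$ has type in $E$.

\begin{proposition}\label{prop:shifts}
For all symbols $x$, all fields $X$, all sets of types $E$ and $F$, and all $i \neq j$, the following hold in $\cA$:
\begin{equation}\label{eq:basic}
\begin{gathered}
\textstyle \sum_\tau c_\tau = 1, \qquad c_E c_F = c_{E \cap F}, \qquad x^2 = x, \qquad x_E = xc_E = c_E x, \\
U_i^*U_i = 1, \qquad U_iU_i^* = 1 - e_i, \qquad U_iU_j = -U_jU_i, \\
XU_i = U_iX^{(i)}, \qquad c_EU_i = U_ic_{E^i}.
\end{gathered}
\end{equation}
Moreover, in every strategy there are operators $\widetilde{U}_i$ on $H'$, of norm at most $2$, such that
\begin{equation}\label{eq:tilt}
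U_i\psi \approx 2\widetilde{U}_i^*\psi \qquad \text{and} \qquad U_i^*\psi \approx \tfrac12 \widetilde{U}_i\psi.
\end{equation}
\end{proposition}

\begin{proof}
The first line of (\ref{eq:basic}) follows from (S1) and (\ref{eq:orth}). It shows that each pair exchanged in (S2) consists of orthogonal idempotents, so Proposition \ref{prop:relations} applies. Taking $G$ to be the set of all types, we find that $S_{i,\alpha}^2 = 1$ and $V_{i,\alpha} = S_{i,\alpha}p_{i,\alpha} = q_{i,\alpha}S_{i,\alpha}$ in $\cA$. The formulas for $U_i^*U_i$ and $U_iU_i^*$ follow, since $p_{i,0} + p_{i,1} = 1$ and $q_{i,0} + q_{i,1} = 1 - e_i$ are orthogonal sums.

The other exchanges give $XV_{i,\alpha} = V_{i,\alpha}X^{(i)}$ and $c_GV_{i,\alpha} = V_{i,\alpha}c_G$. Together with $e_iU_i = 0$ and $q_{i,\alpha}U_i = U_ip_{i,\alpha}$, this proves the last line of (\ref{eq:basic}). For $i \neq j$, the element $p_{i,\alpha}$ commutes with $V_{j,\alpha'}$, so
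\[
V_{i,\alpha}V_{j,\alpha'} = S_{i,\alpha}S_{j,\alpha'}p_{j,\alpha'}p_{i,\alpha}.
\]
Anticommutation now follows from (S3).

For (\ref{eq:tilt}), suppress the indices $i$ and $\alpha$. Let $Y$ belong to the test $(T,S)$ in (S2), and put $\widetilde{V} = \widetilde{q}\,Y\widetilde{p}$. In $\cA$ we have $qT = 2q$, so Lemma \ref{lem:test}, (\ref{eq:declared}), and (\ref{eq:nu}) give $V\psi \approx qS\psi \approx YqT\psi \approx 2Y\widetilde{q}\psi$. Hence
\[
V\psi \approx Vp\psi \approx \widetilde{p}\,V\psi \approx 2\widetilde{V}^*\psi.
\]
Since $pT = \frac12 p$, the same argument gives $V^*\psi \approx \frac12\widetilde{V}\psi$. Set $\widetilde{U}_i = \widetilde{V}_{i,0} + \widetilde{V}_{i,1}$.
\end{proof}

Let $J_0 \subseteq J$ be the $*$-ideal generated by the relations (\ref{eq:basic}) and by those affine functions in (S4) which come from equations. It has finitely many generators, all with rational coefficients. The value of a field at a site is represented by the positive polynomial
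\[
X[\mm] := W_\mm^* X W_\mm, \qquad \text{where} \qquad W_\mm := U_1^{m_1}U_2^{m_2}U_3^{m_3}e.
\]

\begin{lemma}\label{lem:local}
There is an integer $\Gamma \geq 2$, which depends on the set of fields but not on the rules, with the following properties. We have $\|X[\mm]\|_\cF \leq \Gamma^{|\mm|+1}$. Further, if $\mm$ has type in $E$, then each of the polynomials
\[
W_\mm^* c_E W_\mm - e, \qquad W_\mm^* X_E W_\mm - X[\mm], \qquad W_\mm^* X^{(i)}_E W_\mm - X[\mm + \delta_i]
\]
is an element $\rho$ of $J_0$ with $\|\rho\|_\cF \leq \Gamma^{|\mm|+1}$ and $\nu(\rho) \leq \Gamma^{|\mm|+1}$.
\end{lemma}

\begin{proof}
Rules only shrink $P$, so we may choose $\omega$ and prove the estimates for the problem with no rules. Use (\ref{eq:basic}) to move $c_E$ through $W_\mm$, one factor at a time, until it is absorbed by $e$. This shows that $c_EW_\mm = W_\mm$ modulo $J_0$. Similarly, $W_\mm^*W_\mm = e$, $X^{(i)} = U_i^*XU_i$, and $U_iW_\mm = \pm W_{\mm + \delta_i}$ modulo $J_0$. Thus the three polynomials lie in $J_0$.

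These derivations express each polynomial as a sum of $O(|\mm| + 1)$ terms $\pm gfh$. Here $f$ comes from a fixed finite subset of $J_0$, and $g$ and $h$ are products of $O(|\mm|+1)$ factors from a fixed finite subset of $\cF$. The bounds follow from (\ref{eq:nu}) and submultiplicativity of the norm.
\end{proof}

Conjugating (S4) by $W_\mm$ now shows that the polynomials $X[\mm]$ obey the rules, with $e$ as the unit, up to errors controlled by Lemma \ref{lem:local}. We also need to pass from an inequality at the origin to a global one, while keeping the error linear in $\eps$.

\begin{lemma}\label{lem:average}
Let $D = D^* \in \cF$ commute with $U_1$, $U_2$, and $U_3$ in $\cA$. Suppose that in every strategy there is a self-adjoint operator $F$ on $H$ such that
\[
eDe + F \geq 0, \qquad \|F\| = O(1), \qquad \varphi(F) = O(\eps), \qquad F\psi \approx 0.
\]
Then $\varphi(D) \geq -O(\eps)$.
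\end{lemma}

\begin{proof}
Let $\eta = \eps + \sqrt{\eps}\,\|D\psi\|$. If $a$ is a fixed polynomial which commutes with $D$ in $\cA$, then $\|Da\psi\| = O(\|D\psi\| + \sqrt{\eps})$. Using (\ref{eq:tilt}) twice, we obtain
\begin{align*}
\varphi(DaU_i^*) = \langle aU_i^*\psi, D\psi\rangle &= \tfrac12 \langle Da\psi, \widetilde{U}_i^*\psi\rangle + O(\eta) \\
&= \tfrac14 \langle Da\psi, U_i\psi\rangle + O(\eta) = \tfrac14 \varphi(DU_i^*a) + O(\eta).
\end{align*}
The choice $a = e_1 \cdots e_{i-1}U_i$ gives $\varphi(De_1 \cdots e_i) = \frac34 \varphi(De_1 \cdots e_{i-1}) + O(\eta)$. The same computation applies to $D^2$, since $\|D^2\psi\| = O(\|D\psi\|)$. As $e = e_1e_2e_3$ commutes with $D$ in $\cA$, we conclude that
\begin{equation}\label{eq:average}
\varphi(eDe) = \tfrac{27}{64}\varphi(D) + O(\eta), \qquad \|eDe\psi\|^2 = \tfrac{27}{64}\|D\psi\|^2 + O(\eta).
\end{equation}

Let $g = \varphi(eDe + F) \geq 0$. The operator $eDe + F$ is positive and uniformly bounded, so $\|eDe\psi\|^2 = O(g + \eps)$. The second identity in (\ref{eq:average}) then gives $\|D\psi\|^2 = O(g + \eps)$, and hence $\eta = O(\eps + \sqrt{\eps g})$. By the first identity,
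\[
\tfrac{27}{64}\varphi(D) \geq g - O(\sqrt{\eps g}) - O(\eps) \geq -O(\eps). \qedhere
\]
\end{proof}

\section{Games and Counter Machines}\label{sec:games}

Fix a recursively enumerable set $\cE \subseteq \bN$. We use three results from the literature.

A \textit{game} consists of a finite set of questions, a finite set of (at least two) answers, a probability distribution $\mu$ on pairs of questions, and a set of \textit{losing} quadruples $(y,y',a,a')$ with $\mu(y,y') > 0$. Two players choose finite-dimensional positive operator-valued measures $\{B^y_a\}_a$ and $\{\widetilde{B}^{y}_{a}\}_{a}$ for each question $y$, and they share a unit vector $\xi$. On the questions $(y,y')$, they answer $(a,a')$ with probability $\langle (B^y_a \otimes \widetilde{B}^{y'}_{a'})\xi, \xi\rangle$. The \textit{value} of the game is the supremum of the probability that they do not lose.

\begin{theorem}[{$\mathrm{MIP}^* = \mathrm{RE}$, \cite{JNVWY}}]\label{thm:mip}
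There is a computable sequence of games $\cG_n$ with the following properties.
\begin{enumerate}
\item If $n \in \cE$, then there are projection-valued measures $\{\Pi^y_a\}_a$ on one nonzero finite-dimensional space such that $\Pi^y_a \Pi^{y'}_{a'} = 0$ for every losing quadruple.
\item If $n \notin \cE$, then $\cG_n$ has value at most $\frac12$.
\end{enumerate}
\end{theorem}

The measures in (1) come from the value-one PCC (projective, consistent, commuting) strategy constructed in \cite{JNVWY}, restricted to the support of its state.

\begin{theorem}[{\cite{KRS}; see also \cite{DPP}}]\label{thm:five}
For each rational $t \in [2,3]$, there are five projections on a nonzero finite-dimensional space whose sum is $tI$.
\end{theorem}

A \textit{program} acts on three counters $\mm \in \bN^3$ and has finitely many instructions. An instruction $s$ has one of three forms:
\begin{itemize}
\item add $1$ to $m_i$ and go to $s'$;
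\item if $m_i = 0$, go to $s'$, and otherwise subtract $1$ from $m_i$ and go to $s''$;
\item halt.
\end{itemize}
We write $(s,\mm) \to (s',\mm')$ for one step. By Minsky's theorem \cite[Chapter 14]{Minsky}, for each computable $f: \bN \to \bN$ there is a program which, when started at $(l,0,0)$, halts at $(f(l),0,0)$. (Two counters suffice to turn $2^l$ into $2^{f(l)}$, and the third permits encoding and decoding.)

A linear relation between the fields at $\mm$ and at $\mm'$, imposed for all steps of a program, amounts to finitely many rules of the form (\ref{eq:rule}). For a subtraction, we write the step as $(s, \mm + \delta_i) \to (s'', \mm)$.

We first turn the games into equations among projections. For each $n$, take an unknown $b_n$ and an unknown $\Pi^y_a$ for each question and answer of $\cG_n$. Require that $\sum_a \Pi^y_a = b_n$ for each $y$, using new unknowns for the partial sums. For each losing quadruple, require that $\Pi^y_a + \Pi^{y'}_{a'}$ equal a further new unknown. Number the unknowns of all the games computably as $u_0, u_1, \ldots$, with $b_n = u_{2n}$. The equations then form a list
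\begin{equation}\label{eq:list}
u_{f_1(l)} + u_{f_2(l)} = u_{f_3(l)}, \qquad l \in \bN,
\end{equation}
for computable functions $f_1, f_2, f_3$. The equations of any one game have the zero solution. If $n \in \cE$, those of $\cG_n$ also have a finite-dimensional solution in projections with $b_n = I$.

Choose programs for $f_1, f_2, f_3$, with disjoint sets of instructions and with initial instructions $\iota_1, \iota_2, \iota_3$. Our \textit{first lattice problem} has a field $X$, a field $X^s$ for each instruction $s$, and the following rules.
\begin{enumerate}
\item[(L1)] $X(\mm + \delta_1) = X(\mm + \delta_2)$.
\item[(L2)] $X^s(\mm) = X^{s'}(\mm')$ if $(s,\mm) \to (s',\mm')$, and $X^s(\mm) = X(\mm)$ if $s$ is a halting instruction.
\item[(L3)] $X^{\iota_1}(\mm) + X^{\iota_2}(\mm) = X^{\iota_3}(\mm)$ if $m_2 = m_3 = 0$.
\end{enumerate}
When discussing strategies, we let $u_k$ denote the positive polynomial $X[(k,0,0)]$. In particular, this defines polynomials $b_n$ and $\Pi^y_a$.

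\begin{lemma}\label{lem:equations}
Modulo $J_0$, the $u_k$ are idempotents which satisfy (\ref{eq:list}).
\end{lemma}

\begin{proof}
We work modulo $J_0$. By Lemma \ref{lem:local} and (L2), the element $X^s[\mm]$ is constant along the run of a program. Thus $X^{\iota_j}[(l,0,0)] = u_{f_j(l)}$, and (L3) gives (\ref{eq:list}).

By (L1) we have $X^{(1)} = X^{(2)}$, so $X$ commutes with $V = U_1U_2^*$ and with $V^*$. From (\ref{eq:basic}), the element $e_1$ commutes with $U_2$, and
\[
U_1^*U_2 = U_1^*U_2(U_1U_1^* + e_1) = -U_2U_1^*.
\]
Hence $Q_k = U_1^ke_1U_1^{*k}$ commutes with $U_2$, which shows that $VQ_kV^* = Q_{k+1}$. By induction, $X$ commutes with every $Q_k$. Writing $W = W_{(k,0,0)}$, we see that $X$ commutes with $WW^* = Q_ke_2e_3$. Therefore $u_k^2 = W^*WW^*X^2W = u_k$.
\end{proof}

\begin{proposition}\label{prop:sound}
There is a computable sequence of positive integers $C_n$ such that, if $n \notin \cE$, then every strategy for the first lattice problem satisfies
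\[
0 \leq \varphi(b_n) \leq C_n\eps \qquad \text{and} \qquad \|b_n\psi\|^2 \leq C_n\eps.
\]
\end{proposition}

\begin{proof}
In this proof, implied constants may depend on $n$, but upper bounds for them can be computed from $n$. Indeed, fix one integer which bounds $\nu$ on the generators of $J_0$ and bounds the constants in (\ref{eq:declared}) and (\ref{eq:tilt}). Given a rational polynomial in $J_0$, an exhaustive search finds an expression for it in terms of the generators, and (\ref{eq:nu}) then bounds its $\nu$-seminorm. We use only finitely many explicit elements of $J_0$ for each $n$, and they do not depend on whether $n \in \cE$.

Apply (\ref{eq:declared}) and (\ref{eq:tilt}) to the successive factors of $u_k$. The powers of $2$ cancel, and we obtain
\[
u_k\psi \approx \widetilde{u}_k\psi, \qquad \text{where} \qquad \widetilde{u}_k := \widetilde{e}\,\widetilde{U}_1^{*k}\widetilde{X}\widetilde{U}_1^k\,\widetilde{e} \geq 0.
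\]
We therefore have positive operators $\Pi^y_a$ on $H$ and $\widetilde{\Pi}^y_a$ on $H'$. Let $F_y$ and $\widetilde{F}_y$ be their sums over $a$, and let $\xi = b_n\psi$. By Lemma \ref{lem:equations} and (\ref{eq:orth}), modulo $J_0$ we have $F_y = b_n = b_n^2$ and $\Pi^y_ab_n = \Pi^y_a$, as well as $\Pi^y_a\Pi^{y'}_{a'} = 0$ for losing quadruples. It follows that
\[
F_y\xi \approx \xi, \qquad \widetilde{F}_y\xi = b_n\widetilde{F}_y\psi \approx b_nF_y\psi \approx \xi,
\]
and that $\Pi^y_a\widetilde{\Pi}^{y'}_{a'}\xi \approx \Pi^y_ab_n\Pi^{y'}_{a'}\psi \approx 0$ for losing quadruples. Thus, if $\Theta_{y,y'}$ is the sum of $\Pi^y_a\widetilde{\Pi}^{y'}_{a'}$ over the answers which do not lose, then $\Theta_{y,y'}\xi \approx \xi$.

Let $D_y = \max(F_y, 1)^{-1/2}$. This is a contraction with $\|D_y\xi - \xi\| \leq \|F_y\xi - \xi\|$. The positive operators $D_y\Pi^y_aD_y$ have sum at most $I$, and adding the remainder to one of them gives a positive operator-valued measure. Do the same on $H'$. The vector $\xi' = D_y\widetilde{D}_{y'}\xi$ has $\xi' \approx \xi$ and $\|\xi'\| \leq \|\xi\|$. For these measures and the unnormalized vector $\xi$, the winning answers to $(y,y')$ therefore have total weight at least
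\[
\langle \Theta_{y,y'}\xi', \xi'\rangle \geq \|\xi\|^2 - O(\sqrt{\eps})\|\xi\|.
\]
If $n \notin \cE$, then the $\mu$-average of these weights is at most $\frac12\|\xi\|^2$. Hence $\|\xi\| = O(\sqrt{\eps})$. Finally, $b_n$ is positive and $\varphi(b_n) = \|\xi\|^2 + O(\eps)$.
\end{proof}

The constants $C_n$ may grow very quickly. We compensate by collecting the $b_n$ with a fourth program, which runs slowly and never halts. It begins with an instruction $s_*$ that tests the second counter. Both exits of $s_*$ lead to a program which computes $2n \mapsto 2^n3^{C_{n+1}}$. This is followed by a program which computes $2^n3^c \mapsto 2n+2$, after which control returns to $s_*$.

Let $(s_j, \mm_j)_{j \geq 0}$ be the run which starts at $(s_*, 0)$. It visits $s_*$ at a computable sequence of times $0 = N_0 < N_1 < \cdots$, and it never repeats a configuration. Each step changes at most one counter by one, so
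\begin{equation}\label{eq:times}
|\mm_j| \leq j, \qquad \mm_{N_n} = (2n,0,0), \qquad N_n \geq C_n \text{ for } n \geq 1.
\end{equation}

The \textit{second lattice problem} extends the first. For each instruction $s$ of the fourth program, add five fields, and let $R^s$ denote their sum minus $2$. Add five more fields $Z^1, \ldots, Z^5$, and let $Z$ denote their sum minus $2$. The set of fields is now fixed, so Lemma \ref{lem:local} provides a constant $\Gamma$ which is valid for every choice of rules. Put $\beta = 1/(2\Gamma)$, and add the following rules.
\begin{enumerate}
\item[(L4)] For each step $(s,\mm) \to (s',\mm')$ of the fourth program, $R^s(\mm) \leq \beta R^{s'}(\mm')$ if $s \neq s_*$, and $R^s(\mm) \leq \beta R^{s'}(\mm') + \frac12 X(\mm)$ if $s = s_*$.
\item[(L5)] $Z^k(\mm + \delta_i) = Z^k(\mm)$ for all $k$ and $i$, and $Z(\mm) \geq 0$.
\item[(L6)] $Z(0) \leq R^{s_*}(0)$.
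\end{enumerate}

\begin{theorem}\label{thm:value}
For all sufficiently large $C$, the system of the second lattice problem satisfies
\[
\sup_{\text{strategies}} \big( \varphi(Z) - C\eps \big) = \Omega, \qquad \text{where} \qquad \Omega := \frac12 \sum_{n \in \cE} \beta^{N_n}.
\]
The number $\Omega$ is Turing equivalent to $\cE$.
\end{theorem}

\begin{proof}
\textbf{Step I}. We show that the supremum is at least $\Omega$. Let $\cE_0 \subseteq \cE$ be finite. Taking a tensor product, we may solve (\ref{eq:list}) on a finite-dimensional space, with $b_n = I$ for $n \in \cE_0$ and with the unknowns of all other games equal to zero. Set $X(\mm) = u_{m_1+m_2}$. If the run from $(s,\mm)$ halts with counters $\mm'$, set $X^s(\mm) = X(\mm')$, and otherwise set $X^s(\mm) = 0$. Then (L1)--(L3) hold.

Along the run of the fourth program, prescribe the scalars
\[
R^{s_j}(\mm_j) = \frac12 \sum_{n \in \cE_0, \ N_n \geq j} \beta^{N_n - j},
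\]
and let $R^s(\mm) = 0$ at all other configurations. Let $Z$ have the constant value $R^{s_*}(0)$. Only finitely many scalars occur, and they are rational numbers in $[0,1]$. By Theorem \ref{thm:five}, after tensoring with finitely many further spaces, each of them is a sum of five projections minus $2$. We use the same five projections for $Z$ at every site. Rule (L4) holds with equality along the run, and elsewhere its left side is zero and its right side is positive semidefinite. Rules (L5) and (L6) are clear. By Proposition \ref{prop:honest}, the supremum is at least $\frac12\sum_{n \in \cE_0}\beta^{N_n}$. Now let $\cE_0$ increase to $\cE$.

\textbf{Step II}. We show that $\varphi(Z) \leq \Omega + O(\eps)$. Let $r_j$ be the sum of the five polynomials which represent the fields of $R^{s_j}$ at $\mm_j$, minus $2e$. Then $\|r_j\|_\cF = O(\Gamma^j)$. Here and below, the implied constants are independent of $j$ and $n$. Conjugate the inequality (S4) for the $j$th step by $W_\mm$, where $\mm$ is the smaller of $\mm_j$ and $\mm_{j+1}$. Lemma \ref{lem:local} and (\ref{eq:times}) give, in every strategy, the operator inequalities
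\[
r_j \leq \begin{cases} \beta r_{j+1} + \frac12 b_n + \rho_j & \text{if } j = N_n, \\ \beta r_{j+1} + \rho_j & \text{otherwise,} \end{cases}
\]
where $\rho_j = \rho_j^* \in J$, and both $\|\rho_j\|_\cF$ and $\nu(\rho_j)$ are $O(\Gamma^j)$.

Since $X \leq \sum_\tau c_\tau$ on $P$, Lemma \ref{lem:local} also shows that $b_n \leq e$ up to an error of the same kind, with $j = N_n$. We use this to replace $b_n$ by $e$ whenever $n \in \cE$. Similarly, (L6) gives $eZe \leq r_0$ up to a fixed negligible error, and $e - e^2$ is negligible. Multiply the $j$th inequality by $\beta^j$ and sum over $j$. As $\beta\Gamma = \frac12$, the series converge and $\beta^jr_j \to 0$. After absorbing the additional errors into the $\rho_j$, we have
\[
e(Z - \Omega)e \leq F := \frac12\sum_{n \notin \cE}\beta^{N_n}b_n + \sum_{j \geq 0}\beta^j\rho_j.
\]

We have $\|F\| = O(1)$, because $\|b_n\|_\cF \leq \Gamma^{N_n+1}$. By (\ref{eq:times}), the series $\sum_n \beta^{N_n}C_n$ converges. Proposition \ref{prop:sound} and (\ref{eq:nu}) therefore give $\varphi(F) = O(\eps)$ and $F\psi \approx 0$. Finally, (L5) and (\ref{eq:basic}) show that $D = \Omega - Z$ commutes with each $U_i$ in $\cA$. Lemma \ref{lem:average} yields $\varphi(Z) \leq \Omega + O(\eps)$.

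\textbf{Step III}. In base $1/\beta \geq 4$, every digit of $2\Omega$ is $0$ or $1$, so each digit is determined by a sufficiently accurate approximation of $\Omega$. The digit in the computable position $N_n$ is $1$ precisely when $n \in \cE$, and all other digits vanish. Thus each of $\Omega$ and $\cE$ can be computed from the other.
\end{proof}

\section{Dilation Scales}\label{sec:scales}

For a pointed polyhedral cone $\cC$, let $\cC^{\max}$ be the set of matrix tuples which satisfy all of the linear inequalities that hold on $\cC$. Let $\cC^{\min}$ be the set of finite sums $\sum_l v_l \otimes E_l$ with $v_l \in \cC$ and $E_l \geq 0$. For a polytope $K$, write $\cC_K = \{(x_0, x) : x_0 \geq 0, \ x \in x_0K\}$. The members of $\cC_K^{\max}$ are the tuples $(X_0, X_0^{1/2}XX_0^{1/2})$ with $X_0 \geq 0$ and $X \in \Wmax{}(K)$, and the analogous statement holds for the minimal sets. Hence, for $c > 0$,
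\begin{equation}\label{eq:cones}
\Wmax{}(K) \subseteq c \cdot \Wmin{}(L) \iff (cX_0, X) \in \cC_L^{\min} \text{ for all } (X_0, X) \in \cC_K^{\max}.
\end{equation}

\begin{theorem}\label{thm:cube}
There is a rational polytope $L \subseteq \bR^d$, with $0$ in its interior, such that $\theta([-1,1]^d, L) - \Omega$ is rational.
\end{theorem}

\begin{proof}
Consider the system in Theorem \ref{thm:value}, with tests $(T_1,S_1), \ldots, (T_k,S_k)$, and fix a sufficiently large integer $C$. Let $d = k+1$, and define the affine map $\Lambda = (Z, CS_1, \ldots, CS_k)$. Every variable is an affine function of some $S_j$, so $\Lambda$ is injective. Thus $Q = \Lambda(P)$ has $\Wmax{}(Q) = \Lambda(\Wmax{}(P))$. If $B = \Lambda(A)$ and $Y_0, \ldots, Y_k$ are self-adjoint contractions, then (\ref{eq:kappa}) and the inequality $Z \geq 0$ give
\[
\Big\langle \sum_{j=0}^k (B_j \otimes Y_j)\psi, \psi \Big\rangle = \langle ZY_0\psi, \psi\rangle + C(\kappa - \eps) \leq C\kappa + \varphi(Z) - C\eps,
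\]
with equality when $Y_0 = I$. Therefore
\begin{equation}\label{eq:Q}
\sup\Big\{ \lambda_{\max}\Big(\sum_j B_j \otimes Y_j\Big) : B \in \Wmax{}(Q), \ Y \in \Wmax{}([-1,1]^d) \Big\} = C\kappa + \Omega.
\end{equation}

It remains to enlarge $Q$ to a neighborhood of $0$ without changing (\ref{eq:Q}). Because of the test $(1,1)$, one coordinate has the constant value $C$ on $Q$. So if $l = d - \dim Q$, then the linear span of $Q$ has codimension $l - 1$. Choose rational vectors $v_1, \ldots, v_l$ with sum zero which span a complement of it. Let $q$ be a rational point in the relative interior of $Q$. Set $w_i = t(v_i - q)$, where $t > 0$ is rational and so small that each $w_i$ has $\ell^1$ norm at most $C\kappa$. Let $Q'$ be the convex hull of $Q$ and the $w_i$.

Suppose $\sum_i a_i(1,w_i)$ lies in the span of $\cC_Q$. Then $\sum_i a_iv_i = 0$, so the $a_i$ are all equal, and inspection of the constant coordinate shows that they vanish. By counting dimensions, $\cC_{Q'}$ is full-dimensional and is the direct sum of $\cC_Q$ and the $l$ rays through the $(1,w_i)$. The identity
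\[
(1+t)(1,0) = t(1,q) + \frac{1}{l}\sum_i (1,w_i)
\]
shows that $0$ is an interior point of $Q'$. The direct sum decomposition also shows that every member of $\Wmax{}(Q')$ has the form $E_0^{1/2}BE_0^{1/2} + \sum_i w_i \otimes E_i$, where $B \in \Wmax{}(Q)$ and $E_0, \ldots, E_l$ are positive with sum $I$. Hence (\ref{eq:Q}) remains true with $Q'$ in place of $Q$. By (\ref{eq:duality}), the polytope $L = (Q')^\circ$ has $\theta([-1,1]^d, L) = C\kappa + \Omega$.
\end{proof}

One additional dimension allows us to merge two polytopes into one.

\begin{proposition}\label{prop:merge}
Let $K \subseteq L \subseteq \bR^d$ be rational polytopes such that $0$ is interior to $K$ and $\theta(K,L) > 1$. For every sufficiently large integer $N$, there is a rational polytope $M \subseteq \bR^{d+1}$, with $0$ in its interior, such that
\[
\theta(M) = 1 + (1+N^2)\big(\theta(K,L) - 1\big).
\]
\end{proposition}

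\begin{proof}
Write $\theta = \theta(K,L)$. Choose $b \geq 1$ with $L \subseteq bK$, and let $N \geq b\theta/(\theta - 1)$. The polyhedral cone
\[
\cC = \{ (x_0, x, s) : x_0 \geq 0, \ s \geq 0, \ x \in x_0L, \ x \in (x_0+s)K \}
\]
has $o = (1,0,N)$ as an interior point. In the coordinates $(x_0 + Ns, \, x, \, s - Nx_0)$, it is the cone $\cC_M$ over a rational polytope $M$, and $o$ lies on the ray over $0 \in M$. Multiplying the first of these coordinates by $c = 1 + r(1+N^2)$ is, in the original coordinates, the map
\[
\Psi_r(x_0, x, s) = (x_0, x, s) + r(x_0 + Ns)\,o.
\]
By (\ref{eq:cones}), it suffices to show that the least $r$ with $c > 0$ and $\Psi_r(\cC^{\max}) \subseteq \cC^{\min}$ is $\theta - 1$.

Suppose the containment holds, and let $X \in \Wmax{}(K)$. Since $K \subseteq L$, we have $(I,X,0) \in \cC^{\max}$. Applying $\Psi_r$ and deleting the last coordinate gives $((1+r)I, X) \in \cC_L^{\min}$. Hence $1 + r \geq \theta$.

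Conversely, let $r = \theta - 1$ and $(X_0, X, S) \in \cC^{\max}$. Then $(X_0 + S, X) \in \cC_K^{\max}$, so $(\theta(X_0+S), X) \in \cC_L^{\min}$. The map $(y_0,y) \mapsto (y_0, y, by_0)$ takes $\cC_L$ into $\cC$, and therefore
\[
\big(\theta(X_0+S), \ X, \ b\theta(X_0+S)\big) \in \cC^{\min}.
\]
Subtracting this tuple from $\Psi_r(X_0,X,S)$ leaves
\[
\big( (rN - \theta)S, \ 0, \ (rN - b\theta)X_0 + (1 + rN^2 - b\theta)S \big).
\]
The first and last entries are positive semidefinite, as $rN \geq b\theta$. Since $(1,0,0)$ and $(0,0,1)$ belong to $\cC$, this remainder is also in $\cC^{\min}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cE$ be recursively enumerable and undecidable, let $L$ be given by Theorem \ref{thm:cube}, and let $K = [-1,1]^d$. By Theorem \ref{thm:value}, $\theta(K,L)$ is Turing equivalent to $\cE$, and in particular it is irrational. The least $c$ with $K \subseteq cL$ is rational and at most $\theta(K,L)$. Thus $\theta(K,cL) = \theta(K,L)/c > 1$. Proposition \ref{prop:merge}, applied to $K$ and $cL$, gives a polytope $M$ for which $\theta(M)$ is a nonconstant rational affine function of $\Omega$. Finally, clear the denominators of the vertices of $L$ and $M$ by scaling. This divides $\theta(K,L)$ by an integer and does not change $\theta(M)$.
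\end{proof}

\begin{corollary}
Let $M$ be as in Theorem \ref{thm:main}, and consider the containment
\begin{equation}\label{eq:final}
\Wmax{}(M) \subseteq C \cdot \Wmin{}(M).
\end{equation}
\begin{enumerate}
\item The set of positive rational $C$ for which (\ref{eq:final}) holds is not recursively enumerable. In particular, no computable sequence of upper bounds converges to $\theta(M)$.
\item The optimal constants $\theta_n(M)$ for $n \times n$ matrices are algebraic and strictly smaller than $\theta(M)$. They converge to $\theta(M)$, but with no computable rate.
\item If ZFC is consistent, then there is a rational $C$ for which (\ref{eq:final}) is true but has no proof in ZFC.
\end{enumerate}
The same statements hold for $\prod_{j=1}^d \Wmin{}([-1,1]) \subseteq C \cdot \Wmin{}(L)$.
\end{corollary}

\begin{proof}
At level $n$, the containment is a first-order condition on $C$ over the real field, with rational coefficients. By the Tarski--Seidenberg theorem, the $\theta_n(M)$ form a computable nondecreasing sequence of algebraic numbers, and their supremum is $\theta(M)$. A failure of (1) or (2) would therefore make $\theta(M)$ computable. A false instance of (\ref{eq:final}) fails at some level, and so it is refutable in ZFC. If ZFC is consistent, the provable instances thus form a recursively enumerable subset of the true ones, and this subset is proper by (1). The argument for $L$ is identical.
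\end{proof}

None of this can happen when both sets are symmetric. The following is a direct consequence of Tsirelson's description of quantum correlation matrices \cite{Tsirelson}, and we include it for comparison.

\begin{proposition}\label{prop:symmetric}
If $K = -K$ and $L = -L$ are rational polytopes in $\bR^d$ with nonempty interior, then $\theta(K,L)$ is an algebraic number which can be computed from $K$ and $L$.
\end{proposition}

\begin{proof}
By the Tarski--Seidenberg theorem, it suffices to show that $\theta(K,L)$ is the maximum of $\sum_j \langle u_j, v_j\rangle$ over vectors $u_j, v_j \in \bR^{2d}$ such that $\|\sum_j x_ju_j\| \leq 1$ for $x \in L$ and $\|\sum_j y_jv_j\| \leq 1$ for $y \in K^\circ$. Given $B$ and $Y$ as in (\ref{eq:duality}) and a unit vector $\psi$, symmetry shows that the vectors $u_j = B_j\psi$ and $v_j = Y_j\psi$ meet these constraints in their real linear span. Conversely, given such vectors, let $F_1, \ldots, F_{2d}$ be anticommuting self-adjoint unitaries. Then $B_j = \sum_k u_{jk}F_k$ and $Y_j = \sum_k v_{jk}\overline{F_k}$ are admissible in (\ref{eq:duality}), and the maximally entangled vector gives the value $\sum_j \langle u_j, v_j \rangle$.
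\end{proof}

We close with two questions. First, the dimension in Theorem \ref{thm:main} is very large, as it depends on programs which generate the games of \cite{JNVWY}. The theorem says nothing about particular scales such as the one for pairs of contractions, and we do not know whether a rational polygon can have an uncomputable scale. Second, if $K$ is a rational polytope with $0$ in its interior, then $\theta(K)$ is the limit of a computable nondecreasing sequence of rationals. In analogy with \cite{HM}, it would be interesting to know whether every such limit in $[1,\infty)$ occurs.

\end{document}
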